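\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\title{Odd order symmetries of alternating links are single flypes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Boyle proved that an action of odd prime order on a prime alternating knot is isotopic to a single flype of some reduced alternating diagram. We give a simpler proof, based on counting the half twists that a sequence of flypes moves. It needs no relations between flypes and no hyperbolic geometry. It applies to every symmetry of odd order of a prime non-split alternating link.
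\end{abstract}
\maketitle

\section{Introduction}
A link is \emph{alternating} if it can be drawn so that overpasses and underpasses take turns along each component. Menasco and Thistlethwaite \cite{MT} showed that every orientation-preserving symmetry of a prime alternating link is a composition of flypes. For an action of odd prime order on a knot, Boyle \cite[Theorem 1.2]{B} showed that one flype is enough, provided that the diagram is well chosen. We reprove his theorem in the following slightly more general form.

\begin{theorem}\label{thm:main}
Let $L\subset S^3$ be a prime non-split alternating link. Let $\tau$ be a homeomorphism of $(S^3,L)$ such that $\tau^q$ is isotopic to the identity through maps of pairs, for some odd $q$. Then $L$ has a reduced alternating diagram $D$ such that $\tau$ is isotopic through maps of pairs to a single flype from $D$ to $D$.
\end{theorem}

Here is the idea. The crossings that flypes can move lie on twisted ribbons, which are grouped into necklaces. A flype transfers one half twist between two ribbons of a necklace, and $\tau$ induces a permutation $\pi$ of the ribbons. On all necklaces but at most one, the half twists can be placed $\pi$-invariantly. On the last necklace we place them on the ribbons $\pi r,\pi^2r,\dots,\pi^kr$, for some ribbon $r$. This list differs from its preimage under $\pi$ in at most one entry, and that entry is the flype.

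The proof in \cite{B} works instead with a word in flypes. It establishes rules for merging and commuting flypes, treats torus knots separately, and uses hyperbolicity and Mostow rigidity to show that the $p$th power of the word fixes every crossing. It then shortens the word by following the orbits of the flypes. None of these steps is needed here. Costa and Quach Hongler \cite{CH1,CH2} obtained closely related results on periods and free periods, using the canonical decomposition of a diagram and its structure tree. We do not use that theory either. As in all of these papers, the theorem of Menasco and Thistlethwaite is the starting point. Beyond it we use only standard facts about link diagrams, plane graphs and handlebodies.

We work in the PL category. All diagrams are connected, prime, reduced and alternating. Flypes preserve these properties, and a reduced alternating diagram of a prime non-split link has them \cite[Theorem 1]{M}.

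\subsection{Organization}
Section \ref{sec:ribbons} introduces ribbons and necklaces and describes how flypes act on them. Theorem \ref{thm:main} is proved in Section \ref{sec:odd} and illustrated in Section \ref{sec:examples}.

\subsection{Acknowledgments}
Necklaces are not new. They are the flyping circuits of \cite{C,HTW}, and they occur among the twisted band diagrams of Bonahon and Siebenmann. Lemmas \ref{lem:two}, \ref{lem:plate} and \ref{lem:flype} give direct proofs of the small part of that theory which we need; see \cite{QW} for a full account. The strategy of making a symmetry visible by redistributing crossings along bands is that of \cite{CH1,CH2}. Lemma \ref{lem:flat} plays the role of the lemmas in \cite[Section 2]{B} which recover a flype from its effect on the diagram. Our use of large pearls is the usual argument for the centroid of a tree.

\section{Ribbons and Necklaces}\label{sec:ribbons}
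Fix a collar $S^2\times I\subset S^3$ of the projection sphere, where $I=[-1,1]$. For a diagram $D$, let $\lambda(D)$ be a link in the collar which projects to $D$. It is unique up to vertical isotopy, and we make such isotopies without comment. A \emph{map} $D\to E$ is an orientation-preserving homeomorphism $(S^3,\lambda(D))\to(S^3,\lambda(E))$. We write $\simeq$ for isotopy through such maps.

\begin{definition}
A map is \emph{flat over} a subsurface $F\subset S^2$ if it has the form $(x,t)\mapsto(\varphi(x),\pm t)$ on $F\times I$. The sign may depend on the component of $F$. A map is \emph{flat} if it is flat over $S^2$.
\end{definition}

\begin{definition}
Suppose that $D$ consists of tangles $T_1$ and $T_2$, lying in disjoint disks and joined in a ring by two pairs of strands, where the first pair crosses once and the second does not cross. The \emph{standard flype} gives a ball around $T_1$ a half turn about the axis of the ring, fixes a ball around $T_2$, and interpolates in between so as to untwist the first pair and twist the second. It is flat over both disks. A \emph{flype} is a composition $g_1\circ s\circ g_2$ of a standard flype $s$ with flat maps $g_1$ and $g_2$. Flat maps also count as flypes, called \emph{trivial}.
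\end{definition}

Remark \ref{rem:conventions} compares these conventions with those of \cite{B} and \cite{MT}. We begin with a test for flatness.

\begin{definition}
A \emph{plate} for $D$ is a compact subsurface $F\subset S^2$, each component of which meets $D$, with the following property. The rest of $D$ lies in disjoint rectangles, each attached to $\partial F$ along its two ends and containing a possibly empty row of half twists that runs from end to end. Over each rectangle the two strands span a twisted band $r$, called a \emph{ribbon}. Its \emph{weight} $w(r)$ is its signed number of half twists.

Given plates $F$ for $D$ and $F'$ for $E$, a \emph{ribbon map} $D\to E$ is a map which is flat over $F$, carries $F$ onto $F'$, and carries ribbons onto ribbons.
\end{definition}

\begin{lemma}\label{lem:flat}
A ribbon map $h$ which preserves all weights is isotopic to a flat map.
\end{lemma}
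\begin{proof}
Let $R$ be the union of $F$ and the rectangles. It is connected because $D$ is. The side of a ribbon which faces up at one end faces up at the other exactly when the weight is even. Since $h$ preserves weights, its sign is therefore the same at both ends of each ribbon, and so is constant on $F$. Hence $h|_F$ extends over the rectangles, taking each row of half twists to the corresponding row. It then extends over the disks of $S^2-R$. As the weights agree, we obtain a flat map $g\colon D\to E$ which equals $h$ on $F\times I$ and takes each ribbon $r$ to $h(r)$.

Now $g^{-1}h$ fixes $F\times I$ pointwise and preserves each ribbon and each of its sides. A ribbon is a disk, so after an isotopy $g^{-1}h$ also fixes the ribbons pointwise. Remove the interior of $F\times I$ from $S^3$ and cut along the ribbons. The result is homeomorphic to the exterior of $R\times I$, which is a handlebody. A homeomorphism of a handlebody which fixes the boundary pointwise is isotopic to the identity relative to the boundary: straighten it on a system of meridian disks and apply the Alexander trick. This isotopy fixes the link, so $h\simeq g$.
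\end{proof}

We next find a plate which all flypes respect. Let $V$ be the set of crossings of $D$. Each checkerboard color gives a \emph{Tait graph}, whose vertices are the faces of that color and whose edge set is $V$. The two Tait graphs are planar duals. They are loopless and $2$-connected, since $D$ is reduced and prime.

\begin{definition}
Let $u$ and $v$ be adjacent vertices of a Tait graph $G$. The edges joining $u$ to $v$ are the \emph{free crossings} of $\{u,v\}$. For each component of $G-\{u,v\}$, the set of edges with an endpoint in that component is a \emph{pearl}. A \emph{bead} is a free crossing or a pearl, so the beads partition $V$. If there are at least two pearls, we call $C=\{u,v\}$ a \emph{necklace}. We consider necklaces of both colors.
\end{definition}

Since $G$ is $2$-connected, every bead meets both $u$ and $v$, and any two or more beads form a $2$-connected subgraph. The edges of a bead are consecutive around $u$. Otherwise a cycle in that bead, passing through $u$ and avoiding $v$, would separate two edges at $u$ which both lead to $v$ through other beads. The same holds at $v$. Thus $D$ is a ring of beads running between the faces $u$ and $v$, as in Figure \ref{fig:necklace}, and each pearl is the set of crossings in a disk whose boundary meets $D$ in four points. For a necklace $C$, let $Y_C$ be the sphere with the interiors of these \emph{pearl disks} removed.

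\begin{figure}[ht]
\begin{tikzpicture}[thick]
\fill[gray!25] (-1,0) rectangle (0,.8);
\fill[gray!25] (5,0) rectangle (7,.8);
\fill[gray!25] (8.5,0) rectangle (9.5,.8);
\fill[gray!25] (1.5,0) .. controls (2.3,0) and (2.7,.8) .. (3.5,.8) -- (3.5,0)
 .. controls (2.7,0) and (2.3,.8) .. (1.5,.8) -- cycle;
\draw (1.5,0) .. controls (2.3,0) and (2.7,.8) .. (3.5,.8);
\fill[white] (2.5,.4) circle (.12);
\draw (1.5,.8) .. controls (2.3,.8) and (2.7,0) .. (3.5,0);
\foreach \y in {0,.8} {\draw (-1,\y)--(0,\y) (5,\y)--(7,\y) (8.5,\y)--(9.5,\y);}
\foreach \x/\n in {0/1,3.5/2,7/3}
 {\draw[very thick] (\x,-.3) rectangle (\x+1.5,1.1); \node at (\x+.75,.4) {$P_{\n}$};}
\node at (2.5,1.4) {$u$};
\node at (2.5,-.6) {$v$};
\end{tikzpicture}
\caption{A necklace with three pearls, three ribbons (shaded) and one free crossing. The left and right ends are joined.}
\label{fig:necklace}
\end{figure}

Recall that two edges of a graph belong to the same \emph{block} when they lie on a common cycle. If $c$ joins $u$ to $v$, then the pearls of $\{u,v\}$ are the blocks of $G/c$ with more than one edge. Planar duality preserves blocks and exchanges contraction with deletion. So for either Tait graph $G$ we have:
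\begin{itemize}
\item[($*$)] The pearls of the two pairs of opposite faces at a crossing $c$ are the blocks with more than one edge of $G/c$ and of $G-c$, respectively.
\end{itemize}

\begin{lemma}\label{lem:two}
Distinct necklaces $C$ and $C'$ have pearls $P$ and $P'$ with $P\cup P'=V$.
\end{lemma}
\begin{proof}
Let $G$ be the Tait graph containing $C$, and let $c$ be a free crossing of $C'$. Suppose that $c$ is also free in $C$. Then $C'$ is the other pair of opposite faces at $c$. But $G-c$ still contains two beads of $C$, so it is a single block, and by ($*$) the pair $C'$ has only one pearl. This is a contradiction.

So $c$ lies in a pearl $P$ of $C$. The remaining beads of $C$ form a $2$-connected subgraph with edge set $V-P$. One endpoint of $c$ is outside this subgraph, so the subgraph survives in both $G/c$ and $G-c$. By ($*$), $V-P$ lies in a pearl $P'$ of $C'$.
\end{proof}

\begin{lemma}\label{lem:plate}
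The surfaces $Y_C$ can be chosen pairwise disjoint. This choice is unique up to isotopy of $(S^2,D)$.
\end{lemma}
\begin{proof}
Each pearl $P$ splits $V$ into two \emph{sides}, $P$ and $V-P$, joined by four edges of $D$. Since $D$ is prime, at least four edges leave every nonempty proper subset of $V$. Each side therefore spans a connected subgraph of $D$. So the four edges form a minimal cut, and a circle crossing just these edges visits four distinct faces and is unique up to isotopy of $(S^2,D)$.

Of any two such splittings, some side of one is disjoint from some side of the other. This is clear within a necklace. For two necklaces, take $P$ and $P'$ as in Lemma \ref{lem:two}. Every splitting from $C$ has a side in $V-P$, every splitting from $C'$ has a side in $V-P'$, and these two sets are disjoint. Hence, if we fix one crossing, the sides $A$ which do not contain it are pairwise nested or disjoint.

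For a small $\varepsilon>0$, thicken the subgraph spanned by each such $A$ by $\varepsilon|A|$, and take the boundary circle facing $V-A$. This gives disjoint circles, one for each splitting, which we use to bound the pearl disks. Then $Y_C$ lies in the disk around $V-P$, and $Y_{C'}$ lies in the disk around $V-P'$. These disks have disjoint interiors, so shrinking each $Y_C$ slightly makes the surfaces disjoint.

In any disjoint choice, $Y_{C'}$ lies in the pearl disk of $C$ which contains the free crossings of $C'$. This determines on which side of each circle every other circle lies, and hence the order of the circles along each edge of $D$. Within a face, disjoint arcs are determined up to isotopy by their endpoints. This proves uniqueness.
\end{proof}

From now on every diagram carries the plate $F=S^2-\bigcup_C\operatorname{int}Y_C$. A necklace has one ribbon between each pearl and the next, and these ribbons hold its free crossings. Because $D$ is alternating, the nonzero weights in a necklace all have the same sign.

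\begin{definition}
A \emph{necklace map} is a ribbon map which carries the ribbons and pearl circles of each necklace to those of a necklace, preserving its total weight and the number of crossings in each pearl.
\end{definition}

Compositions and inverses of necklace maps are necklace maps.

\begin{lemma}\label{lem:flype}
Every flype is isotopic to a necklace map. Moreover, a crossing on any ribbon can be transferred to any other ribbon of the same necklace by a single flype, which changes no other weights.
\end{lemma}
\begin{proof}
For flat maps the first claim follows from the uniqueness in Lemma \ref{lem:plate}. Consider a standard flype $s\colon D\to E$. Let $u$ and $v$ be the faces on the two sides of its ring, and let $G$ be their Tait graph. Each $T_i$ consists of consecutive beads of $\{u,v\}$.

If one $T_i$ contains no pearl, it is a row of half twists. The disk of the other tangle is then a plate with a single ribbon, whose weight $s$ preserves. By Lemma \ref{lem:flat}, $s$ is isotopic to a flat map.

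Otherwise $C=\{u,v\}$ is a necklace. Identify the crossing which $s$ removes with the one it creates. The effect of $s$ on $G$ is to detach the subgraph of $T_1$ and reattach it with $u$ and $v$ exchanged. This preserves the edge sets of cycles. By ($*$), the necklaces of $D$ and of $E$ therefore have the same pearls and free crossings.

Isotope the plate so that the pearl disks of $C$ lie in the disks of $T_1$ and $T_2$. Then $s$ is flat over these pearl disks, which contain $F$ and every other $Y_{C'}$. So $s$ carries the pearl circles of $D$ to a system of pearl circles for $E$ as in Lemma \ref{lem:plate}, and it carries the ribbons of each $C'\neq C$ to ribbons of the same weights. On $C$, it removes a half twist from one ribbon and adds it to another. Thus $s$ is a necklace map.

For the second claim, cut the ring of beads at the given crossing and at the target ribbon, and flype.
\end{proof}

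\section{Odd Order Actions}\label{sec:odd}
We use the flyping theorem in its original form, for homeomorphisms.

\begin{theorem}[{\cite[Main Theorem]{MT}}]\label{thm:MT}
If $D$ and $E$ are reduced, prime, alternating link diagrams, then every orientation-preserving homeomorphism $(S^3,\lambda(D))\to(S^3,\lambda(E))$ is isotopic through maps of pairs to a composition of flypes.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $L=\lambda(D_0)$, where $D_0$ is a reduced alternating diagram with $n$ crossings. Since $q$ is odd, $\tau$ preserves the orientation of $S^3$. By Theorem \ref{thm:MT} and Lemma \ref{lem:flype}, $\tau$ is isotopic to a necklace map $h\colon D_0\to D_0$. Let $\pi$ be the permutation of the ribbons induced by $h$.

We may assume that $\pi$ has odd order. Indeed, there are arbitrarily large powers $N$ of $2$ with $N\equiv1\pmod q$. For a large one, $\pi^N$ has odd order and $h^N\simeq\tau$, so we replace $h$ by $h^N$.

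Call a pearl \emph{large} if it has at least $n/2$ crossings. A necklace has a free crossing, so it has at most one large pearl. By Lemma \ref{lem:two}, at most one necklace has no large pearl. We now choose new positions for the free crossings.

\begin{enumerate}
\item In a necklace with a large pearl, two ribbons end on that pearl. A power of $h$ which preserves the necklace preserves this pair of ribbons, and it fixes both because $\pi$ has odd order. Choose one of the two in one necklace of each $h$-orbit, and transport the choice by $\pi$. This selects, $\pi$-invariantly, one ribbon in every necklace with a large pearl. Put all the free crossings of the necklace on that ribbon.

\item If some necklace $C_0$ has no large pearl, then $h$ preserves it. Let $k$ be its number of free crossings, and let $r$ be any one of its ribbons. Put one crossing on each of
\[
\pi r,\ \pi^2r,\ \dots,\ \pi^kr,
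\]
counted with repetition.
\end{enumerate}

By Lemma \ref{lem:flype}, there is a necklace map $f\colon D_0\to D$, composed of flypes, such that $D$ has its crossings in these positions. Use $f$ to identify $L$ with $\lambda(D)$, and the ribbons of $D_0$ with those of $D$. Then $\tau$ is represented by the necklace map $h'=fhf^{-1}\colon D\to D$, which again permutes the ribbons by $\pi$.

If $C_0$ does not exist, or if $\pi^kr=r$, then $h'$ preserves all weights. By Lemma \ref{lem:flat} it is isotopic to a flat map, that is, to a trivial flype.

Otherwise, let $s\colon D\to E$ be a flype which transfers one crossing from $\pi^kr$ to $r$. In $E$ the free crossings of $C_0$ lie on
\[
r,\ \pi r,\ \dots,\ \pi^{k-1}r,
\]
and $\pi$ carries this list to the previous one. So the necklace map $h's^{-1}\colon E\to D$ preserves all weights. By Lemma \ref{lem:flat} it is isotopic to a flat map $g$. Hence $h'\simeq g\circ s$, which is a single flype from $D$ to $D$.
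\end{proof}

\begin{remark}\label{rem:conventions}
Flat maps correspond to the isomorphisms of realized diagrams in \cite{B}. The crossing balls and parametrizations recorded there can be carried along by the map. In \cite{B} both tangles of a standard flype must be non-trivial. This holds for $s$ above, since each tangle contains a pearl.

We have allowed flat maps to exchange the two sides of $S^2$, which \cite{MT} does not, but the conclusion also holds without this freedom. If $h'\simeq g$, then $h'\simeq g^{q+1}$, and this even power preserves the sides. If $h'\simeq g\circ s$ and $g$ exchanges the sides, let $\rho$ be the half turn of all of $S^3$ about the axis of $s$. Then $g\circ s=(g\rho^{-1})\circ(\rho s)$, where $g\rho^{-1}$ preserves the sides and $\rho s$ is the flype which turns over the other tangle.
\end{remark}

\section{Examples}\label{sec:examples}
The proof says which diagram to use, and it often shows that the flype can be taken to be trivial.

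\begin{example}
Suppose that every necklace of $D_0$ with three or more pearls has a large pearl. Then $C_0$ either does not exist or has just two ribbons, both fixed by $\pi$. So every symmetry of odd order is isotopic to a flat map of some reduced alternating diagram. This includes the $(2,n)$ torus links, whose standard diagrams have no necklaces.
\end{example}

\begin{example}
The pretzel knot $P(3,3,3,3,3,1,1)$ has one necklace. It has five pearls, none of them large, and $k=2$ free crossings. Call its ribbons $r_0,\dots,r_4$ in cyclic order. Spreading the full twist evenly around the ring exhibits a symmetry $\tau$ of order $5$ with $\pi r_i=r_{i+1}$. Taking $r=r_0$, the proof puts the free crossings on $r_1$ and $r_2$. This gives the diagram $P(3,1,3,1,3,3,3)$, on which $\tau$ is the flype from $r_2$ to $r_0$ followed by a flat map. For $\tau^2$ the proof puts them on $r_2$ and $r_4$. This gives the diagram $P(3,1,3,3,1,3,3)$ and the flype from $r_4$ to $r_0$.
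\end{example}

\end{document}
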